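\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\h}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\uk}{\underline k}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{notations}{Notations}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Optimal Strichartz estimates for Dirac-Coulomb]{Optimal generalized Strichartz estimates for the massless Dirac-Coulomb equation with arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Strichartz estimates in $L^p_tL^q_rL^m_\theta$, with $2\le p,q\le\infty$ and $2\le m<\infty$, hold for the massless Dirac-Coulomb equation, together with the exact gain or loss of angular derivatives. The result covers every dimension $n\ge2$, every nonzero coupling constant, critical and supercritical ones included, and every self-adjoint realization. The proof uses no explicit formula for the Coulomb wave functions, and the estimates extend to non-homogeneous radial potentials of Coulomb size.
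\end{abstract}

\maketitle

\section{Introduction}

We study the space-time integrability of the solutions $u\colon\R\times\R^n\to\C^N$, $n\ge2$, of
\begin{equation}\label{eq:DC}
i\partial_tu+\D u-\frac{\nu}{|x|}u=0,\qquad u(0)=u_0 .
\end{equation}
Here $\nu\in\R$ and $\D=-i\sum_j\alpha_j\partial_j$, where the $\alpha_j$ are Hermitian $N\times N$ matrices with $\alpha_j\alpha_l+\alpha_l\alpha_j=2\delta_{jl}$. The physical cases are $(n,N)=(2,2)$ and $(3,4)$.

The operator $\D_\nu=\D-\nu/|x|$ on $C_c^\infty(\R^n\setminus\{0\};\C^N)$ need not be essentially self-adjoint, and each self-adjoint extension $H$ gives its own solution $u=e^{itH}u_0$. Put $k_0=\frac{n-1}2$. For $|\nu|\le k_0$ one extension is distinguished; its domain lies in $H^{1/2}$ if $|\nu|<k_0$. For $|\nu|>k_0$ there is no preferred choice. We refer to \cite{DR,Th} for this theory.

When $\nu=0$ the components of $u$ solve the wave equation. For $p\ge2$ and $2<q<\infty$, estimates in $L^p_tL^q_x$ then hold if $\frac2p\le(n-1)(\frac12-\frac1q)$, see \cite{KT}. The range grows to $\frac1p<(n-1)(\frac12-\frac1q)$ if one pays angular derivatives or takes an $L^2$ norm on the sphere \cite{St,JWY}. With that norm the flow can even gain angular derivatives \cite{MNNO,GLNY}.

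The Coulomb potential scales like $\D$ and is of long range, so these facts do not carry over by standard perturbation arguments. Cacciafesta and S\'er\'e \cite{CS} proved local smoothing for \eqref{eq:DC}, and Cacciafesta, S\'er\'e and Zhang \cite{CSZ} obtained spherically averaged Strichartz estimates in 3D. Our starting point is the paper of Danesi \cite{Da}. For the distinguished extension, with $\gamma=\sqrt{k_0^2-\nu^2}$, $p\ge2$ and $2\le q<n/(k_0-\gamma)$, it gives estimates in $L^p_tL^q_rL^2_\theta$ if
\begin{equation}\label{eq:old}
\begin{aligned}
&n=2,&&|\nu|<\tfrac{\sqrt2}3,&&\tfrac2q+\tfrac{(\gamma+1/2)^2}{\gamma}\,\tfrac1p<1,\\
\text{or}\quad&n=3,&&|\nu|<\tfrac{\sqrt{15}}4,&&\tfrac2q+\tfrac1p<1 .
\end{aligned}
\end{equation}
Very recently Cacciafesta, Danesi, Xiong and Zhang \cite{CDXZ} proved the $L^p_tL^q_x$ estimates without angular loss for $n=3$, $|\nu|<1$, the distinguished extension, and finite exponents with $\frac1p+\frac1q\le\frac12$ and $q<3/(1-\gamma)$. They also showed that the last condition is necessary.

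The purpose of this paper is to give necessary and sufficient conditions, with no restriction on the dimension, the size of the coupling or the extension.

\begin{notations}
We write $x=r\theta$ and $\Lambda=(1-\Delta_{\mathbb S^{n-1}})^{1/2}$. The space $L^q_r$ is taken with the measure $r^{n-1}dr$, and $\|\cdot\|_2$ is the norm of $L^2(\R^n)$. Given $p,q\in[2,\infty]$ and $m\in[2,\infty)$ we set
\[
a=\tfrac12-\tfrac1q,\quad b=\tfrac12-\tfrac1m,\quad s=na-\tfrac1p,\quad
\delta=(n-1)a-\tfrac1p,\quad \kappa=\tfrac{a+(n-2)b}2,
\]
\begin{equation}\label{eq:sigma}
\sigma_*=\delta+\min\Big\{\delta,\frac1p,\kappa\Big\}-(n-1)b .
\end{equation}
Let $\Omega_{jl}=x_j\partial_l-x_l\partial_j$, and let $K=k_0-\sum_{j<l}\alpha_j\alpha_l\Omega_{jl}$ be the spin-orbit operator. The spectrum of $|K|$ is $\A=\{k_0,k_0+1,\dots\}$, and $P_k$, $k\in\A$, are its spectral projections.

At most one $k\in\A$ satisfies $0<k^2-\nu^2<\frac14$. We call $H$ \emph{singular} if such a $k$ exists and $|x|^{k_0}P_kh$ is unbounded near the origin for some $h\in\dom H$. The distinguished extension is never singular. We put
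\[
\gamma_*=\begin{cases}-\sqrt{k^2-\nu^2}&\text{if $H$ is singular},\\[2pt]
\sqrt{\max\{k_0^2-\nu^2,0\}}&\text{otherwise},\end{cases}
\qquad q_c=\frac n{k_0-\gamma_*}.
\]
\end{notations}

\begin{theorem}[Optimal Strichartz estimates]\label{thm:main}
Let $n\ge2$, $\nu\in\R\setminus\{0\}$, and let $H$ be any self-adjoint extension of $\D_\nu$. Let $p,q\in[2,\infty]$, $m\in[2,\infty)$ and $\sigma\in\R$. The estimate
\begin{equation}\label{eq:main}
\|\Lambda^\sigma e^{itH}u_0\|_{L^p_tL^q_rL^m_\theta}\le C\,\||H|^su_0\|_2,\qquad u_0\in\dom|H|^s,
\end{equation}
holds if and only if
\[
\textup{(i)}\ \ q<q_c,\qquad \textup{(ii)}\ \ \delta>0\ \text{ or }\ (p,q)=(\infty,2),\qquad \textup{(iii)}\ \ \sigma\le\sigma_* .
\]
The same equivalence holds with $\|u_0\|_{\dot H^s}$ on the right, for $u_0\in L^2\cap\dot H^s$.
\end{theorem}

\begin{remark}
For $m=2$ this improves \cite[Theorems 1 and 2]{Da} in three ways. The bounds on $\nu$ in \eqref{eq:old} disappear. In 2D the region in \eqref{eq:old} is replaced by the strictly larger, optimal region $\frac1p+\frac1q<\frac12$. Finally, for $q>2$ the solution gains exactly $\delta+\min\{\delta,\frac1p,\frac a2\}>0$ angular derivatives. For example, the gain is $\frac38$ when $n=3$ and $p=q=4$.
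\end{remark}

\begin{remark}
For $m=q$ we have $\sigma_*=\min\{0,(n-1)a-\frac2p\}$. Thus \cite[Theorem 1.1]{CDXZ} is a special case, and outside the wave admissible range the loss is the one identified in \cite{St} for free waves. If $|\nu|\ge k_0$ and $H$ is not singular, then $q_c=\frac{2n}{n-1}$, however large $\nu$ is.
\end{remark}

The homogeneity of the potential is not needed for the estimates themselves, and the restriction on $q$ relaxes when the lowest partial waves are removed.

\begin{theorem}[Variable charge and higher partial waves]\label{thm:var}
Let $\nu\colon(0,\infty)\to\R$ be locally Lipschitz, with $\nu$ and $r\nu'$ bounded, and let $H$ be a self-adjoint extension of $\D_\nu=\D-\nu(|x|)/|x|$. Let $\uk\in\A$ satisfy $\uk>\nu_0:=\sup|\nu|$, and now put $\gamma_*=(\uk^2-\nu_0^2)^{1/2}$. If $\gamma_*\le\frac12$, assume that $|x|^{-1/2}h\in L^2$ for all $h\in\dom H$. Let $p,q\in[2,\infty]$ satisfy \textup{(ii)} and $\frac nq>k_0-\gamma_*$, and let $m\in[2,\infty)$. Then
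\begin{equation}\label{eq:var}
\Big\|\Lambda^\sigma\sum_{k\ge\uk}P_ke^{itH}u_0\Big\|_{L^p_tL^q_rL^m_\theta}\le C\,\||H|^su_0\|_2
\end{equation}
holds for $\sigma<\sigma_*$, and also for $\sigma=\sigma_*$ if $q<\infty$. It fails for $\sigma>\sigma_*$.
\end{theorem}

\begin{remark}
If $\nu_0<k_0$ one can take $\uk=k_0$, and \eqref{eq:var} controls the whole solution. Examples are screened Coulomb potentials and, in 3D, the potential of any spherically symmetric charge of total variation less than $1$. If $n\le3$, $\nu_0\le k_0$ and $\uk=k_0+1$, the condition on $q$ is empty. This contains the statements of \cite{Da} on Dirac-non radial data.
\end{remark}

\begin{remark}
For $m=\infty$, the Sobolev and H\"older inequalities on the sphere show that, under (i) and (ii), \eqref{eq:main} holds for $\sigma<\sigma_*$ and fails for $\sigma>\sigma_*$. We do not decide the case $\sigma=\sigma_*$ when $m=\infty$, nor in Theorem \ref{thm:var} when $q=\infty$.
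\end{remark}

Let us describe the proof. Consider a solution of energy about $1$ and angular momentum about $L$. For $r\gg L$ we write it as an absolutely convergent superposition of free waves, multiplied by cutoffs and unitary matrices. For $r\sim L$ the potential is a perturbation on time intervals of length $L$. For $r\ll L$ the solution is exponentially small in $L$, and only here does $q_c$ appear. Solutions are parametrized by their amplitudes at infinity, so that very little has to be known about the boundary condition at the origin. The free waves are estimated by a dispersive inequality adapted to $L$.

Several ingredients also appear in \cite{CDXZ}: a logarithmic phase removing the long range term, the smallness for $r\ll L$, an elliptic estimate off the light cone, and square functions on the sphere and in time. The summation by Schur's test follows \cite{CSZ,Da}. The splitting of time combined with local smoothing goes back to \cite{ST}, and the use of $TT^*$ on spherical harmonics is in the spirit of \cite{MNNO}.

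Section \ref{sec:prel} contains the analysis of the radial equation and the comparison of Sobolev norms. In Section \ref{sec:proofs} we prove the free estimates, transfer them to $H$, and establish necessity.

\section{Preliminaries}\label{sec:prel}

We treat the two theorems together. In the setting of Theorem \ref{thm:main} we put $\uk=k_0$ and $\nu_0=|\nu|$, so that in both cases the condition on $q$ reads $\frac nq>k_0-\gamma_*$. We write $\gamma_k=(k^2-\nu_0^2)^{1/2}$ for $k>\nu_0$, and
\[
I=\{\rho\in\R:1\le|\rho|\le2\},\qquad \Phi(r)=\int_1^r\nu(r')\frac{dr'}{r'},\qquad j_l(z)=z^{1/2}J_l(z),
\]
where $J_l$ is the Bessel function. Implicit constants depend on $H$ only through $\uk$, $\gamma_*$ and the sup norms of $\nu$ and $r\nu'$. A dilation conjugates $\lambda^{-1}H$, $\lambda>0$, to an operator satisfying the same hypotheses with the same values of these parameters.

\subsection{Partial wave decomposition}

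Let $\alpha_r=\sum_j\alpha_jx_j/|x|$. Expanding $(\alpha\cdot x)(\alpha\cdot\nabla)$ gives $r^{k_0}\D r^{-k_0}=-i\alpha_r(\partial_r-K/r)$. Since $\D$ is symmetric and $\D^2=-\Delta$,
\[
K\alpha_r=-\alpha_rK,\qquad (K-\tfrac12)^2=-\Delta_{\mathbb S^{n-1}}+(\tfrac{n-2}2)^2 .
\]
Hence $\alpha_r$ exchanges the two spaces $\ker(K+\varepsilon k)$, $\varepsilon=\pm1$. The components of their elements are spherical harmonics of degree $\ell$, where
\begin{equation}\label{eq:degree}
\ell+\tfrac{n-2}2=k+\tfrac\varepsilon2 .
\end{equation}
Let $\h_k\subset L^2(\mathbb S^{n-1};\C^N)$ be their sum, with norm $|\cdot|$. This is the range of $P_k$, and it has finite dimension. On $\h_k$ the operators $S=K/k$ and $Z=i\alpha_r$ satisfy
\[
S^*=S,\quad Z^*=-Z,\quad S^2=1,\quad Z^2=-1,\quad ZS=-SZ .
\]
If $h\in\dom H$, then $v=r^{k_0}P_kh$ belongs to $H^1_{\rm loc}((0,\infty);\h_k)$ and
\begin{equation}\label{eq:inhom}
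v'=r^{-1}(kS+\nu Z)v+Z\,r^{k_0}P_kHh .
\end{equation}
The generalized eigenfunctions of energy $\rho$ therefore solve
\begin{equation}\label{eq:ode}
r\psi'=(kS+\zeta Z)\psi,\qquad \zeta(r)=\rho r+\nu(r).
\end{equation}

For $L\in\{1,2,4,\dots\}$ let $\A_L=\{k\in\A:k\ge\uk,\ L/2\le k<L\}$ and $\Pi_L=\sum_{k\in\A_L}P_k$. These projections commute with $\D$ and $|\nabla|$. We use two standard facts on the sphere, see \cite[Section 2]{BGT}. For $\eta\in C_c^\infty(0,\infty)$ and $1\le m_1\le m_2\le\infty$,
\begin{equation}\label{eq:bern}
\|\eta(\Lambda/L)\|_{L^{m_1}_\theta\to L^{m_2}_\theta}\lesssim L^{(n-1)(1/m_1-1/m_2)} .
\end{equation}
For $2\le m<\infty$, the Littlewood--Paley inequality and \eqref{eq:bern} give
\begin{equation}\label{eq:LP}
\Big\|\Lambda^\sigma\sum_L\Pi_Lh\Big\|_{L^m_\theta}^2\lesssim\sum_LL^{2\sigma}\|\Pi_Lh\|_{L^m_\theta}^2 .
\end{equation}

\subsection{Asymptotic estimates of the generalized eigenfunctions}

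We first describe the solutions of \eqref{eq:ode} for $r\gg k$.

\begin{lemma}\label{lem:far}
There is a dyadic constant $C_0\ge1$ with the following property. For $k\in\A$ and $\rho\in I$, equation \eqref{eq:ode} has a fundamental matrix $\E_k(\rho,r)$, continuous in $\rho$, such that for $r\ge C_0k$, uniformly in $\rho$,
\begin{equation}\label{eq:asym}
\|\E_k(\rho,r)\|\lesssim1,\qquad \E_k(\rho,r)=e^{(\rho r+\Phi(r))Z}+O_k(r^{-1}),
\end{equation}
and
\begin{equation}\label{eq:factor}
\E_k(\rho,r)=\sum_{\pm}\sum_{\varepsilon=\pm1}e^{\pm i\Phi(r)}j_{k+\varepsilon/2}(|\rho|r)\,M_k^{\pm,\varepsilon}(\rho,r).
\end{equation}
The operators $M=M_k^{\pm,\varepsilon}$ on $\h_k$ satisfy $\|M\|\lesssim1$ and $\|\partial_rM\|\lesssim kr^{-2}$.
\end{lemma}

\begin{proof}
Call a function of $r\ge C_0k$ \emph{slow} if it is $O(1)$ and its derivative is $O(kr^{-2})$. Sums and products of slow functions are slow. For $C_0$ large we have $|\nu|\le r/2$, $|\zeta|\ge r/2\ge2k$ and $|\zeta'|\lesssim1$. Define
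\[
\tanh2\tau=k/\zeta,\qquad \omega=r^{-1}\zeta\sqrt{1-k^2/\zeta^2}=\rho+\nu/r+O(k^2r^{-2}).
\]
Then $\tau$ is slow. The operator $ZS$ is a self-adjoint involution which anticommutes with $Z$, and $ZSZ=S$. Hence
\[
r^{-1}(kS+\zeta Z)=\omega\,e^{\tau ZS}Ze^{-\tau ZS}.
\]
Let $\Theta$ be the primitive of $\omega$ with $\Theta=\rho r+\Phi+O(k^2/r)$. The matrix $\E_k=e^{\tau ZS}e^{\Theta Z}Y$ solves \eqref{eq:ode} if and only if
\[
Y'=-\tau'\,e^{-\Theta Z}ZSe^{\Theta Z}\,Y .
\]
The coefficient has norm $|\tau'|\lesssim kr^{-2}$. So there is a solution with $Y(\infty)=1$, and $Y$, $Y^{-1}$ are slow. This proves \eqref{eq:asym}.

Let $\tau_0,\omega_0,\Theta_0$ be the same quantities for $\nu=0$. The derivative of $z\sqrt{1-k^2/z^2}$ is $1+O(k^2/z^2)$ for $|z|\ge 2k$, so $\omega-\omega_0-\nu/r=O(k^2r^{-3})$. Therefore $e^{\pm i(\Theta-\Theta_0-\Phi)}$ is slow. Also $e^{\Theta Z}=\sum_\pm e^{\pm i\Theta}\pi_\pm$, where $\pi_\pm=\frac12(1\pm\alpha_r)$. It remains to write $e^{\pm i\Theta_0}$ as a combination of $j_{k-1/2}(|\rho|r)$ and $j_{k+1/2}(|\rho|r)$ with slow coefficients.

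By the recurrence relations of Bessel functions,
\[
\mathbf j(r)=j_{k-1/2}(|\rho|r)+i\sgn(\rho)\,j_{k+1/2}(|\rho|r)
\]
solves \eqref{eq:ode} with $\nu=0$ in $\C\simeq\R^2$, where now $Z$ is multiplication by $i$ and $S$ is complex conjugation. The computation above gives $\mathbf j=e^{\tau_0ZS}e^{i\Theta_0}y$ with $|y'|\lesssim kr^{-2}|y|$. Since $|\mathbf j|\to\sqrt{2/\pi}$ as $r\to\infty$, both $y$ and $1/y$ are slow. Thus $e^{i\Theta_0}=y^{-1}e^{-\tau_0ZS}\mathbf j$ has the required form, and so does its conjugate.
\end{proof}

For smaller $r$ we use the real quantities $\mathfrak n=|\psi|^2$, $\mathfrak x=\langle S\psi,\psi\rangle$ and $\mathfrak z=\langle ZS\psi,\psi\rangle$. As $S$ and $ZS$ are anticommuting self-adjoint involutions, $\mathfrak x^2+\mathfrak z^2\le\mathfrak n^2$. Equation \eqref{eq:ode} gives
\begin{equation}\label{eq:virial}
r\mathfrak n'=2k\mathfrak x,\quad r\mathfrak x'=2k\mathfrak n-2\zeta\mathfrak z,\quad r\mathfrak z'=2\zeta\mathfrak x,\qquad
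(\zeta\mathfrak n-k\mathfrak z)'=(\rho+\nu')\mathfrak n .
\end{equation}

\begin{lemma}\label{lem:dich}
Let $\psi$ solve \eqref{eq:ode} with $\rho\in\R$. Suppose that $|\zeta|\le\nu_1<k$ on $(0,r_1]$, and put $\gamma=(k^2-\nu_1^2)^{1/2}$. If $\liminf_{r\to0}r^\beta|\psi(r)|<\infty$ for some $\beta<\gamma$, then $r^{-\gamma}|\psi(r)|$ is nondecreasing on $(0,r_1]$.
\end{lemma}

\begin{proof}
Assume $\psi\ne0$ and let $\xi=\mathfrak x/\mathfrak n$. By \eqref{eq:virial},
\[
r(\log|\psi|)'=k\xi,\qquad r\xi'\ge2\sqrt{1-\xi^2}\,\big(k\sqrt{1-\xi^2}-\nu_1\big).
\]
Suppose that $k\xi(r_2)<\gamma$ for some $r_2\le r_1$, and choose $\beta'$ with $\max\{0,\beta,k\xi(r_2)\}<\beta'<\gamma$. Wherever $|k\xi|\le\beta'$ we have $r\xi'\ge c>0$. So, as $r$ decreases from $r_2$, the function $k\xi$ falls below $-\beta'$ and stays there. Then $|\psi|\ge c'r^{-\beta'}$ near $0$, contrary to the hypothesis. Hence $k\xi\ge\gamma$ on $(0,r_1]$.
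\end{proof}

\subsection{Representation of the flow}

Call $k\ge\uk$ \emph{exceptional} if we are in the setting of Theorem \ref{thm:main} and either $k\le|\nu|$, or $H$ is singular and $0<\gamma_k<\frac12$. Call the other $k\ge\uk$ \emph{regular}. For regular $k$ we have $\gamma_k>0$ and $\gamma_k\ge\gamma_*$. We then put $\beta_k=\frac12$ if $\gamma_k>\frac12$ and $\beta_k=0$ otherwise, so that $\beta_k<\gamma_k$.

When $\nu$ is constant we write $G=kS+\nu Z$, so that $G^2=k^2-\nu^2$. For exceptional $k$, the eigenvalues of $G$ do not differ by a nonzero integer. The Frobenius method \cite[Chapter 4]{CL} then gives, for $r\le1$ and every $\beta<\gamma_*$,
\begin{equation}\label{eq:frob}
\E_k(\rho,r)=(1+O(r))\,r^G\mathcal B_k(\rho),\qquad \|r^{\pm G}\|\lesssim_\beta r^\beta,
\end{equation}
with $\mathcal B_k$ continuous and invertible on $I$.

\begin{lemma}\label{lem:dom}
\textup{(a)} If $k$ is regular, $h\in\dom H$ and $v=r^{k_0}P_kh$, then
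\[
|v(r)|\le C_{k,H}\,r^{-\beta_k}(\|h\|_2+\|Hh\|_2),\qquad 0<r\le1 .
\]
\textup{(b)} If $Hh=0$, then $P_kh=0$ for all $k\ge\uk$.
\end{lemma}

\begin{proof}
(a) By \eqref{eq:inhom} and the Sobolev inequality on $[r,2r]$, for all $k\in\A$ and $r>0$,
\begin{equation}\label{eq:trace}
|v(r)|\lesssim_k r^{-1/2}\|v\|_{L^2([r,2r],dr)}+r^{1/2}\|Hh\|_2 .
\end{equation}
This settles the case $\gamma_k>\frac12$. If $\gamma_k\le\frac12$, it suffices by the uniform boundedness principle to show that each $v$ is bounded near $0$. In Theorem \ref{thm:var} this follows from \eqref{eq:trace} and $|x|^{-1/2}h\in L^2$. In Theorem \ref{thm:main}, whenever $0<\gamma_k\le\frac12$, integrating \eqref{eq:inhom} on the two eigenspaces of $G$ gives
\begin{equation}\label{eq:Gamma}
v(r)=r^{-\gamma_k}\Gamma h+O(1),\qquad r\to0,
\end{equation}
where $\Gamma\colon\dom H\to\h_k$ is linear and continuous in the graph norm. If $\gamma_k=\frac12$, then $\Gamma=0$ because $v\in L^2(dr)$. If $\gamma_k<\frac12$, then $\Gamma\ne0$ exactly when $H$ is singular.

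(b) Here $v\in L^2(dr)$ solves \eqref{eq:ode} with $\rho=0$. If $k$ is regular, $|v|$ is nondecreasing on $(0,\infty)$ by (a) and Lemma \ref{lem:dich}. If $k$ is exceptional, then $v=r^Gv(1)$, and \eqref{eq:frob} with $\beta=-\frac12$ gives $|v(r)|\gtrsim r^{-1/2}|v(1)|$ for $r\ge1$. In both cases $v=0$.
\end{proof}

The next statement takes the place of the relativistic Hankel transform of \cite{CS}. It does not require that $H$ commute with the $P_k$.

\begin{prop}\label{prop:rep}
Let $f=\one_I(H)f$. There are $g_k\in L^2(I;\h_k)$, $k\in\A$, such that $\sum_k\|g_k\|_{L^2(I)}^2\le\|f\|_2^2$ and
\begin{equation}\label{eq:rep}
r^{k_0}P_ke^{itH}f(r)=\int_Ie^{it\rho}\E_k(\rho,r)g_k(\rho)\,d\rho .
\end{equation}
Fix $\beta<\gamma_*$ and $C\ge1$. For $k\ge\uk$ and a.e.\ $\rho$, the function $\psi=\E_k(\rho,\cdot)g_k(\rho)$ satisfies
\begin{align}
\int_{k/C}^{Ck}|\psi|^2\,dr&\lesssim_C k\,|g_k(\rho)|^2,\label{eq:mid}\\
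|\psi(r)|+|r\psi'(r)|&\lesssim_\beta k\,2^{-k/2}(r/k)^\beta|g_k(\rho)|,\qquad r\le k/32 .\label{eq:in}
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: expansion in solutions of \eqref{eq:ode}.} Let $\mu$ be the spectral measure of $f$. For $\phi\in L^2(\mu)$ let $v_\phi=r^{k_0}P_k\phi(H)f$. By \eqref{eq:trace} the map $\phi\mapsto v_\phi(r)$ is bounded, locally uniformly in $r$. So $v_\phi(1)=\int\phi(\rho)\Psi_k(\rho,1)\,d\mu$ for some $\Psi_k(\cdot,1)\in L^2(\mu;\h_k)$. Extend $\Psi_k$ to $r>0$ by solving \eqref{eq:ode}. Then $\Psi_k(\rho,r)=\E_k(\rho,r)c_k(\rho)$ with $c_k\in L^2(\mu;\h_k)\subset L^1(\mu;\h_k)$.

By \eqref{eq:inhom}, the difference $d_\phi=v_\phi-\int\phi\Psi_k\,d\mu$ satisfies
\[
d_\phi'=r^{-1}(kS+\nu Z)d_\phi+Zd_{\rho\phi},\qquad d_\phi(1)=0 .
\]
Gronwall's lemma, applied to $\sup_{\|\phi\|\le1}|d_\phi(r)|$, gives $d_\phi=0$.

\emph{Step 2: the amplitudes.} Take $\phi=e^{it\rho}$ and put $h_k^\pm(t)=\int e^{it\rho}\pi_\pm c_k\,d\mu$. By \eqref{eq:asym},
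\begin{equation}\label{eq:rad}
\pi_\pm r^{k_0}P_ke^{itH}f(r)=e^{\pm i\Phi(r)}h_k^\pm(t\pm r)+O_{k,f}(r^{-1}),\qquad r\to\infty,
\end{equation}
uniformly in $t$. Conservation of the $L^2$ norm gives, for any finite sum over $k$ and large $R$,
\[
\Big(\sum_k\int_R^\infty|h_k^\pm(t\pm r)|^2dr\Big)^{1/2}\le\|f\|_2+O(R^{-1/2}).
\]
Let $t\to\mp\infty$ and then $R\to\infty$. We obtain $\sum_k\|h_k^\pm\|_{L^2(\R)}^2\le\|f\|_2^2$. By Plancherel's theorem $c_k\,d\mu=g_k\,d\rho$ with $\sum_k\|g_k\|_{L^2(I)}^2\le\|f\|_2^2/\pi$. This proves \eqref{eq:rep}.

\emph{Step 3: the bounds.} Let $k$ be regular. Lemma \ref{lem:dom}(a), applied to all $\phi(H)f$, shows that $r^{\beta_k}\|\Psi_k(\cdot,r)\|_{L^2(\mu)}$ is bounded on $(0,1]$. By Fatou's lemma and $c_k\,d\mu=g_k\,d\rho$,
\begin{equation}\label{eq:liminf}
\liminf_{r\to0}r^{\beta_k}|\psi(r)|<\infty\qquad\text{for a.e. }\rho .
\end{equation}
The constant $C_{k,H}$ is used only for this qualitative fact.

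Let $k\ge k_1$, where $k_1$ is a large constant; such $k$ are regular. Lemma \ref{lem:dich} with $r_1=k/4$ and $\nu_1=3k/4$ shows that $r^{-k}\mathfrak n$ is nondecreasing on $(0,k/4]$. On $[k/8,\infty)$ we have $|\nu'|\le\frac12$. For $R\ge C_0k$, the last identity in \eqref{eq:virial} therefore yields
\[
\int_{k/8}^R\mathfrak n\,dr\lesssim R\,\mathfrak n(R)+k\,\mathfrak n(k/8)\lesssim R\,|g_k(\rho)|^2+(2/3)^k\int_{3k/16}^{k/4}\mathfrak n\,dr .
\]
The last term is absorbed on the left. Monotonicity now gives $|\psi(r)|\lesssim(8r/k)^{k/2}|g_k(\rho)|$ for $r\le k/8$. Since $|r\psi'|\lesssim k|\psi|$ there, \eqref{eq:mid} and \eqref{eq:in} follow, provided $k_1\ge4\beta$.

Let $k<k_1$. By \eqref{eq:asym} and Gronwall's lemma, $|\psi|\lesssim|g_k(\rho)|$ on compact subsets of $(0,\infty)$. It remains to show that $|\psi|\lesssim r^\beta|g_k(\rho)|$ near $0$. For exceptional $k$ this is \eqref{eq:frob}. For regular $k$ it follows from \eqref{eq:liminf} and Lemma \ref{lem:dich}, with $\nu_1=\nu_0+2r_1$ and $r_1$ so small that $\gamma>\max\{\beta,\beta_k\}$.
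\end{proof}

\subsection{Comparison of norms}

\begin{lemma}\label{lem:sob}
If $\nu$ is constant and $0\le s<n/2$, then $\||H|^sf\|_2\lesssim\|f\|_{\dot H^s}$ for all $f\in H^s$.
\end{lemma}

\begin{proof}
Let $s>0$. For dyadic $M$, let $f_M=\one_{[M,2M)}(|\nabla|)f$. Fix an integer $J>n/2$ and $\chi\in C_c^\infty(\R^n)$ equal to $1$ on the unit ball. For $\lambda\ge M$ put $h=(1-\chi(\lambda x))f_M$. Bernstein's inequality gives $\|f_M-h\|_2\lesssim(M/\lambda)^{n/2}\|f_M\|_2$. Moreover $h\in\dom H^J$ and
\[
|H^Jh|\lesssim\one_{|x|\ge1/\lambda}\,(|x|^{-J}+M^J)\sum_{l\le J}M^{-l}|\nabla^lf_M| ,
\]
so that $\lambda^{-J}\|H^Jh\|_2\lesssim(M/\lambda)^{n/2}\|f_M\|_2$. Hence, for all dyadic $\lambda$ and $M$,
\[
\lambda^s\|\one_{[\lambda,2\lambda)}(|H|)f_M\|_2\lesssim\min\{(\lambda/M)^s,(M/\lambda)^{n/2-s}\}\,M^s\|f_M\|_2 .
\]
Schur's test completes the proof.
\end{proof}

\section{Proofs of the results}\label{sec:proofs}

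We begin with some reductions for the positive statements. Note that $\frac{n-1}2a=\frac12(\delta+\frac1p)$. So if $b\ge a$, the term $\kappa$ can be dropped from the minimum in \eqref{eq:sigma}, and $\sigma_*$ equals its value at $m=q$ minus $(n-1)(b-a)$. By the Sobolev embedding on the sphere we may thus assume $m\le q$. The case $(p,q)=(\infty,2)$ is then the conservation of the $L^2$ norm. If $q=\infty$ we only claim the range $\sigma<\sigma_*$, so we may increase $m$ slightly. In Subsections \ref{sub:free} and \ref{sub:stri} we therefore assume
\begin{equation}\label{eq:red}
\delta>0,\qquad b\le a,\qquad(p,q,\kappa)\ne(2,\infty,\tfrac12).
\end{equation}
In particular $a>0$. Write $X=L^q_rL^m_\theta$ and $X'=L^{q'}_rL^{m'}_\theta$. For dyadic $R$, let $\one_R$ be the indicator function of $\{R\le|x|<2R\}$. Given $L$, put
\[
A(R)=L^{(n-1)b}R^{-\delta}(1+L^2/R)^{-\min\{\kappa,1/p\}},\qquad R\ge L/64 .
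\]
This is comparable to a multiple of a power of $R$ on $[L/64,L^2]$, and it decays like $R^{-\delta}$ afterwards. Hence
\begin{equation}\label{eq:supA}
\sup_RA(R)\sim\max\{A(L),A(L^2)\}\sim L^{-\sigma_*}.
\end{equation}

\subsection{Estimates for free waves}\label{sub:free}

Choose $\chi,\eta\in C_c^\infty((0,\infty);[0,1])$ such that $\chi=1$ on $[\frac12,4]$ and $Q_L=\eta(\Lambda/L)$ satisfies $Q_L\Pi_L=\Pi_L$ for all $L$. Let $Tf(t)=Q_L\chi(|\nabla|)e^{it|\nabla|}f$. Then $TT^*$ is the convolution in time with $U(t)=Q_L\chi^2(|\nabla|)e^{it|\nabla|}Q_L$. We write
\[
U(t)f(r)=\int_0^\infty\mathcal U(t,r,r')f(r')\,r'^{\,n-1}dr',
\]
where $\mathcal U(t,r,r')$ acts on functions on the sphere.

\begin{lemma}\label{lem:kernel}
Let $r,r'\ge1/64$ and $M\ge0$. Put $z_\pm=|r\pm r'|$ and $E_M=\langle\dist(|t|,[z_-,z_+])\rangle^{-M}$. Then
\begin{align}
\|\mathcal U(t,r,r')\|_{L^2_\theta\to L^2_\theta}&\lesssim_M(rr')^{-k_0}\Big(1+\frac{L^2|t|}{rr'}\Big)^{-1/2}E_M,\label{eq:22}\\
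\|\mathcal U(t,r,r')\|_{L^1_\theta\to L^\infty_\theta}&\lesssim_ML^{n-1}(rr')^{-k_0}\Big(1+\frac{L^2|t|}{rr'}\Big)^{-k_0}E_M.\label{eq:1inf}
\end{align}
\end{lemma}

\begin{proof}
By stationary phase, the kernel $\mathsf k_t(|x-y|)$ of $\chi^2(|\nabla|)e^{it|\nabla|}$ satisfies the classical bound
\begin{equation}\label{eq:kt}
|\mathsf k_t(z)|+|\mathsf k_t'(z)|\lesssim_M(1+|t|+z)^{-k_0}\langle|t|-z\rangle^{-M}.
\end{equation}
With \eqref{eq:bern}, this bounds the left side of \eqref{eq:1inf} by $|t|^{-k_0}E_M$. By \eqref{eq:bern} and \eqref{eq:22}, it is also bounded by $L^{n-1}(rr')^{-k_0}E_M$. So it suffices to prove \eqref{eq:22}.

On spherical harmonics of degree $\ell$, the operator with kernel $\mathsf k_t(|r\theta-r'\theta'|)$ is the multiplication by $(rr')^{-k_0}\mathcal I_l$, where
\[
\mathcal I_l=\int e^{it\rho}\chi^2(\rho)j_l(r\rho)j_l(r'\rho)\,d\rho,\qquad l=\ell+\tfrac{n-2}2 .
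\]
We claim that
\begin{equation}\label{eq:Il}
|\mathcal I_l|\lesssim E_M\quad\text{and, if }l\ge1,\quad|\mathcal I_l|\lesssim\big(l^2|t|/(rr')\big)^{-1/2}E_M .
\end{equation}
This implies \eqref{eq:22}. Indeed $1+l\sim L$ on the range of $Q_L$, and for $l<1$ one uses $|t|/(rr')\lesssim\langle\dist(|t|,[z_-,z_+])\rangle$. Since $\mathcal I_l$ depends on $n$ and $\ell$ only through $l$, it is enough to prove \eqref{eq:Il} for $n=2,3$.

Let $z^2=r^2+r'^2-2rr'\cos\vartheta$, $0\le\vartheta\le\pi$. Then
\[
z\,dz=rr'\sin\vartheta\,d\vartheta,\qquad 2rr'\sin\vartheta=\sqrt{(z^2-z_-^2)(z_+^2-z^2)} .
\]
By \eqref{eq:kt}, the supremum and the total variation of $\vartheta\mapsto\mathsf k_t(z)$ are $O(|t|^{-k_0}E_M)$.

For $n=2$ we have $\mathcal I_l=2(rr')^{1/2}\int_0^\pi\mathsf k_t(z)\cos(\ell\vartheta)\,d\vartheta$. One integration by parts gives the second bound in \eqref{eq:Il}. The first follows from \eqref{eq:kt} and
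\[
(rr')^{1/2}z^{-1/2}d\vartheta\lesssim\frac{(z_+-z_-)^{1/2}\,dz}{\sqrt{(z-z_-)(z_+-z)}}\le\frac{dz}{\sqrt{z-z_-}}+\frac{dz}{\sqrt{z_+-z}} .
\]

For $n=3$ the Funk--Hecke formula gives
\[
\mathcal I_l=2\pi rr'\int_0^\pi\mathsf k_t(z)\,\mathcal P_\ell(\cos\vartheta)\sin\vartheta\,d\vartheta=2\pi\int_{z_-}^{z_+}\mathsf k_t(z)\,\mathcal P_\ell(\cos\vartheta)\,z\,dz ,
\]
where $\mathcal P_\ell$ is the Legendre polynomial. The first bound follows from $|\mathcal P_\ell|\le1$. For $\ell\ge1$, the Legendre equation and the bounds for Jacobi polynomials \cite[Theorem 7.32.2]{Sz} give
\[
|\mathcal P_\ell(\cos\vartheta)|\lesssim(\ell\sin\vartheta)^{-\frac12},\qquad
\Big|\int_{\cos\vartheta}^1\mathcal P_\ell\Big|=\frac{\sin^2\vartheta\,|\mathcal P_\ell'(\cos\vartheta)|}{\ell(\ell+1)}\lesssim\ell^{-\frac32}(\sin\vartheta)^{\frac12}.
\]
Let $\epsilon>0$. The set $\{\sin\vartheta>\epsilon\}$ contributes $O((\ell\epsilon)^{-1/2}E_M)$ to $\mathcal I_l$. Its complement consists of at most two intervals, and an integration by parts bounds their contribution by $rr'|t|^{-1}\ell^{-3/2}\epsilon^{1/2}E_M$. The choice $\epsilon=\ell|t|/(rr')$ gives the second bound.
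\end{proof}

\begin{prop}\label{prop:free}
Assume \eqref{eq:red}. Let $f=\Pi_Lf$ have Fourier support in $\{\frac12\le|\xi|\le4\}$. Then, for $R\ge L/64$,
\[
\|\one_Re^{\pm it|\nabla|}f\|_{L^p_tX}\lesssim A(R)\|f\|_2,\qquad
\|\one_{|x|\ge L/64}\,e^{\pm it|\nabla|}f\|_{L^p_tX}\lesssim L^{-\sigma_*}\|f\|_2 .
\]
\end{prop}

\begin{proof}
It suffices to prove both bounds for $T$. Define $m_1\in[2,\infty]$ by $\frac12-\frac1{m_1}=\frac b{2a}$, and let $X_1=L^\infty_rL^{m_1}_\theta$, $X_1'=L^1_rL^{m_1'}_\theta$. The Riesz--Thorin theorem for mixed norms \cite{BP}, applied between $L^2$ and $X_1$ with parameter $2a$, leads to $X$. Interpolating \eqref{eq:22} and \eqref{eq:1inf} gives
\begin{equation}\label{eq:m1}
\|\mathcal U(t,r,r')\|_{L^{m_1'}_\theta\to L^{m_1}_\theta}\lesssim L^{(n-1)b/a}(rr')^{-k_0}\Big(1+\frac{L^2|t|}{rr'}\Big)^{-\kappa/a}E_M .
\end{equation}

\emph{Step 1: one shell.} For $r,r'\sim R$ we have $E_M\lesssim\langle t/R\rangle^{-M}$. Interpolating \eqref{eq:m1} with $\|U(t)\|_{L^2\to L^2}\le1$, we get for every $M$
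\[
\|\one_RU(t)\one_R\|_{X'\to X}\lesssim L^{2(n-1)b}R^{-2(n-1)a}\big(1+L^2|t|/R^2\big)^{-2\kappa}\langle t/R\rangle^{-M}.
\]
If $\kappa\ne1/p$ or $R\ge L^2$, the $L^{p/2}_t$ norm of the right side is $O(A(R)^2)$. Young's inequality then gives
\begin{equation}\label{eq:shell}
\|\one_RT\|_{L^2\to L^p_tX}\lesssim A(R).
\end{equation}
If $\kappa=1/p$ and $R<L^2$, the right side is $O(A(R)^2|t|^{-2/p})$. For $p>2$, \eqref{eq:shell} follows from the Hardy--Littlewood--Sobolev inequality.

There remains the case $\kappa=1/p=\frac12$, $R<L^2$, which occurs only for $n\ge4$. Here $2a<1$ by \eqref{eq:red}, and \eqref{eq:m1} gives
\[
\|\one_RU(t)\one_R\|_{X_1'\to X_1}\lesssim A(R)^{1/a}|t|^{-1/(2a)} .
\]
The decay exponent exceeds $1$. By the abstract endpoint theorem of Keel and Tao \cite[Theorem 10.1]{KT}, this bound and the $L^2$ bound imply that $\one_RT$ maps $L^2$ to $L^2_t(L^2,X_1)_{2a,2}$ with norm $O(A(R))$. Finally $(L^2,X_1)_{2a,2}\subset X$. To see this, use the $J$-method to write $h=\sum h_j$ with $(2^{-2aj}h_j)\in\ell^2(L^2)$ and $(2^{(1-2a)j}h_j)\in\ell^2(X_1)$. Then apply the H\"older and Minkowski inequalities to the pointwise bound
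\[
|h|\lesssim\Big(\sup_j2^{-2aj}|h_j|\Big)^{1-2a}\Big(\sup_j2^{(1-2a)j}|h_j|\Big)^{2a}.
\]
So \eqref{eq:shell} holds in all cases.

\emph{Step 2: two distant shells.} Let $R'\ge8R$. The norm of $\one_RU(t)\one_R$ on $L^2$ is $O(\langle t/R\rangle^{-2})$: this is trivial for $|t|\le8R$, and follows from \eqref{eq:22} otherwise. Hence $\|\one_RT\|_{L^2\to L^p_tL^2}\lesssim R^{1/p}$, and likewise for $R'$. Thus
\begin{equation}\label{eq:off2}
\|\one_{R'}TT^*\one_R\|_{L^{p'}_tL^2\to L^p_tL^2}\lesssim(RR')^{1/p}.
\end{equation}

Now let $r\in[R,2R)$ and $r'\in[R',2R')$, so that $[z_-,z_+]=[r'-r,r'+r]$. Either $|t|\ge R'/2$, or $\dist(|t|,[z_-,z_+])\gtrsim R'\gtrsim1+L^2/R$. In both cases, for $M$ large, the right side of \eqref{eq:m1} is at most a constant times
\[
D\,\Big\langle\frac{|t|-r'}R\Big\rangle^{-2}\Big\langle\frac t{R'}\Big\rangle^{-2},\qquad D=L^{(n-1)b/a}(RR')^{-k_0}(1+L^2/R)^{-\kappa/a}.
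\]
H\"older's inequality in time gives
\[
\|\one_{R'}TT^*\one_RF(t)\|_{X_1}\lesssim D\,R^{1/p}\Big(\int\Big\langle\frac{t-t'}{R'}\Big\rangle^{-2p'}\|F(t')\|_{X_1'}^{p'}\,dt'\Big)^{1/p'}.
\]
By Young's inequality, the norm of $\one_{R'}TT^*\one_R$ from $L^{p'}_tX_1'$ to $L^p_tX_1$ is $O(D(RR')^{1/p})$. Interpolating with \eqref{eq:off2}, we find
\[
\|\one_{R'}TT^*\one_R\|_{L^{p'}_tX'\to L^p_tX}\lesssim L^{2(n-1)b}(RR')^{-\delta}(1+L^2/R)^{-2\kappa}\le A(R)^2(R/R')^\delta .
\]

\emph{Step 3: summation.} By \eqref{eq:supA}, \eqref{eq:shell}, Step 2 and Schur's test,
\[
\Big\|\sum_{R\ge L/64}T^*\one_RF\Big\|_2^2\lesssim L^{-2\sigma_*}\sum_R\|\one_RF\|_{L^{p'}_tX'}^2\le L^{-2\sigma_*}\|F\|_{L^{p'}_tX'}^2 .
\]
The last inequality holds because $p',q'\le2$. The second assertion follows by duality.
\end{proof}

\subsection{Proof of the Strichartz estimates}\label{sub:stri}

Assume \eqref{eq:red} and $\frac nq>k_0-\gamma_*$. Fix $\beta<\gamma_*$ such that $\epsilon_0=\beta+\frac nq-k_0>0$, and extend the definition of $A$ by
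\[
A(R)=L^{-\sigma_*}(R/L)^{\epsilon_0},\qquad R<L/64 .
\]
Let $f$ and $g_k$ be as in Proposition \ref{prop:rep}. Put $u_L=\Pi_Le^{itH}f$ and $\mathcal G_L^2=\sum_{k\in\A_L}\|g_k\|_{L^2(I)}^2$. In the first three steps we prove
\begin{equation}\label{eq:block}
\|\one_Ru_L\|_{L^p_tX}\lesssim A(R)\,\mathcal G_L\quad\text{for all }R,\qquad\|u_L\|_{L^p_tX}\lesssim L^{-\sigma_*}\mathcal G_L .
\end{equation}

\medskip
\emph{Step 1: the region $r\ge C_0L$.} Given $\varepsilon=\pm1$ and $y_k\in L^2(I;\h_k)$, let
\[
W_\varepsilon[y](t,x)=r^{-k_0}\sum_{k\in\A_L}\int_Ie^{it\rho}j_{k+\varepsilon/2}(|\rho|r)\,y_k(\rho)\,d\rho .
\]
Decompose $y_k=y_k^0+\alpha_ry_k^1$ orthogonally, with $y_k^0,y_k^1\in\ker(K+\varepsilon k)$. Then $W_\varepsilon[y]=W_\varepsilon[y^0]+\alpha_rW_\varepsilon[y^1]$. By \eqref{eq:degree}, the order of the Bessel function now matches the degree of the spherical harmonics. By the Plancherel theorem for the Hankel transform, each of $W_\varepsilon[y^0]$, $W_\varepsilon[y^1]$ therefore has the form $e^{it|\nabla|}f_++e^{-it|\nabla|}f_-$, with $f_\pm$ as in Proposition \ref{prop:free} and $\|f_\pm\|_2^2\le\sum_k\|y_k\|_{L^2(I)}^2$. Since $\alpha_r$ is a unitary matrix at each point, $W_\varepsilon[y]$ obeys both bounds of Proposition \ref{prop:free}.

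Insert \eqref{eq:factor} into \eqref{eq:rep}. For $r\ge C_0L$ we obtain
\[
u_L=\sum_{\pm,\varepsilon}e^{\pm i\Phi(r)}\Big(W_\varepsilon\big[M^{\pm,\varepsilon}(\cdot,C_0L)g\big]+\int_{C_0L}^\infty\one_{r\ge r'}\,W_\varepsilon\big[\partial_rM^{\pm,\varepsilon}(\cdot,r')g\big]\,dr'\Big).
\]
The arguments of $W_\varepsilon$ have norms $O(\mathcal G_L)$ and $O(Lr'^{-2}\mathcal G_L)$, respectively. Minkowski's inequality gives both parts of \eqref{eq:block} in this region.

\medskip
\emph{Step 2: the region $L/64\le r<C_0L$.} It consists of $O(1)$ shells, so it is enough to estimate $\one_Ru_L$ for $R\sim L$. Let $w=\chi_1(r/L)u_L$, where $\chi_1\in C_c^\infty(0,\infty)$ equals $1$ on $[1/64,C_0]$. Then
\[
(i\partial_t+\D)w=F:=\Big(\frac\nu r\chi_1(r/L)-\frac iL\chi_1'(r/L)\alpha_r\Big)u_L .
\]
By \eqref{eq:mid} and Plancherel's theorem in $t$,
\begin{equation}\label{eq:wF}
L^{-1/2}\|w\|_{L^2_{t,x}}+L^{1/2}\|F\|_{L^2_{t,x}}\lesssim\mathcal G_L .
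\end{equation}
Write $w=w_1+w_2$ with $w_1=\one_{[1/2,4]}(|\nabla|)w$. Both terms lie in the range of $\Pi_L$.

Split $\R$ into intervals $I_j$ of length $L$, and choose $t_j\in I_j$ such that $\|w_1(t_j)\|_2\le L^{-1/2}\|w\|_{L^2(I_j;L^2)}$. Duhamel's formula starting from $t_j$ and Proposition \ref{prop:free} give
\[
\|\one_Rw_1\|_{L^p(I_j;X)}\lesssim A(R)\big(L^{-1/2}\|w\|_{L^2(I_j;L^2)}+L^{1/2}\|F\|_{L^2(I_j;L^2)}\big).
\]
Summing with $\ell^2\subset\ell^p$ and \eqref{eq:wF}, we get $\|\one_Rw_1\|_{L^p_tX}\lesssim A(R)\mathcal G_L$.

On the space-time Fourier support of $w_2$ we have $\rho\in I$ and $\big||\rho|-|\xi|\big|\gtrsim\langle\xi\rangle$. Hence $\|w_2\|_{L^p_tH^1}\lesssim\|w_2\|_{L^2_tH^1}\lesssim\|F\|_{L^2_{t,x}}\lesssim\mathcal G_L$. By \eqref{eq:bern} and the Sobolev inequality in the variable $r$,
\[
\|\one_Rw_2\|_{L^p_tX}\lesssim L^{(n-1)(b-a)}\|w_2\|_{L^p_tH^1}\lesssim A(R)\,\mathcal G_L .
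\]

\medskip
\emph{Step 3: the region $r<L/64$.} Let $v=r^{k_0}u_L$ and $R<L/64$. We have
\[
\sup_{R\le r\le2R}\|v(t,r)\|_{L^2_\theta}\lesssim\int_R^{2R}\big(\|v\|_{L^2_\theta}+\|r\partial_rv\|_{L^2_\theta}\big)\frac{dr}r .
\]
The time frequencies of $v$ lie in $I$, so $L^p_t$ norms are controlled by $L^2_t$ norms. By Plancherel's theorem and \eqref{eq:in}, the $L^p_t$ norm of the right side is $O(L2^{-L/4}(R/L)^\beta\mathcal G_L)$. With \eqref{eq:bern} this yields
\[
\|\one_Ru_L\|_{L^p_tX}\lesssim L^{(n-1)b+1}2^{-L/4}R^{\frac nq-k_0}(R/L)^\beta\,\mathcal G_L\lesssim A(R)\,\mathcal G_L .
\]
These bounds form a geometric series in $R$. The proof of \eqref{eq:block} is complete.

\medskip
\emph{Step 4: summation.} For $\lambda\in2^{\mathbb Z}$ let $f_\lambda=\one_{[\lambda,2\lambda)}(|H|)u_0$ and $u_{\lambda,L}=\Pi_Le^{itH}f_\lambda$. By Lemma \ref{lem:dom}(b), $\sum_{k\ge\uk}P_ke^{itH}u_0=\sum_{\lambda,L}u_{\lambda,L}$ in $L^2$ for each $t$. By Fatou's lemma we need only consider finite sums. Rescaling \eqref{eq:block} gives numbers $\mathcal G_{\lambda,L}$ with $\sum_L\mathcal G_{\lambda,L}^2\le\|f_\lambda\|_2^2$ and
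\[
\|\one_Ru_{\lambda,L}\|_{L^p_tX}\lesssim A(\lambda R)\,\lambda^s\mathcal G_{\lambda,L},\qquad\|u_{\lambda,L}\|_{L^p_tX}\lesssim L^{-\sigma_*}\lambda^s\mathcal G_{\lambda,L}.
\]
By \eqref{eq:LP} and Minkowski's inequality, \eqref{eq:main} and \eqref{eq:var} will follow from
\begin{equation}\label{eq:sumlambda}
\Big\|\sum_\lambda u_{\lambda,L}\Big\|_{L^p_tX}^2\lesssim L^{-2\sigma}\sum_\lambda\lambda^{2s}\mathcal G_{\lambda,L}^2 .
\end{equation}

Suppose that $p,q<\infty$. Then $X$ is a UMD space, so Mikhlin multipliers in $t$ are bounded on $L^p_tX$ \cite[Section 5.3]{HNVW}. The time frequencies of $u_{\lambda,L}$ lie in $\lambda I$. Split the sum according to the parity of $\log_2\lambda$. In each class, for any signs $\epsilon_\lambda$, the function $\sum u_{\lambda,L}$ is the image of $\sum\epsilon_\lambda u_{\lambda,L}$ under a Mikhlin multiplier with uniform bounds. Averaging over the signs and using $2\le p,q,m<\infty$, we obtain
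\[
\Big\|\sum_\lambda u_{\lambda,L}\Big\|_{L^p_tX}^2\lesssim\sum_\lambda\|u_{\lambda,L}\|_{L^p_tX}^2 .
\]
This gives \eqref{eq:sumlambda} for $\sigma\le\sigma_*$.

If $p$ or $q$ is infinite, we use $\|h\|_{L^p_tX}^2\le\sum_R\|\one_Rh\|_{L^p_tX}^2$ and Schur's test. They give \eqref{eq:sumlambda} with $(\sum_RA(R))^2$ in place of $L^{-2\sigma}$. For $p=\infty$ we have $\sum_RA(R)\lesssim L^{-\sigma_*}$. In general $\sum_RA(R)\lesssim L^{-\sigma_*}\log(2L)$, which suffices when $q=\infty$ and $\sigma<\sigma_*$.

This proves the positive parts of both theorems. In Theorem \ref{thm:main}, conditions (i) and (ii) imply $0\le s<n/2$, so the version with $\|u_0\|_{\dot H^s}$ follows from Lemma \ref{lem:sob}. \qed

\subsection{Necessity of the conditions}

\subsubsection*{Conditions \textup{(i)} and \textup{(ii)} of Theorem \ref{thm:main}}

Let $k$ be the index with $\gamma_k=-\gamma_*$ if $H$ is singular, and let $k=k_0$ otherwise. Consider the vectors $f=\phi(H)u_0$, with $u_0\in C_c^\infty(\R^n\setminus\{0\})$ and $\phi$ smooth and supported in $\lambda I$ for some $\lambda>0$. Since $\ker H=0$ by Lemma \ref{lem:dom}(b), they span a core of $H$. So we can choose one with $P_kf\ne0$, and with $\Gamma f\ne0$ if $H$ is singular. After a dilation, $\lambda=1$.

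Put $v=r^{k_0}P_ke^{itH}f$. Either form of \eqref{eq:main} implies
\begin{equation}\label{eq:finite}
r^{-k_0}|v(t,r)|\in L^p_tL^q_r .
\end{equation}
For the first form, take $f$ as the datum. For the second, note that $u_0\in\dot H^s$, and that $e^{itH}f$ is the convolution in time of $e^{itH}u_0$ with an integrable function.

We claim that $\liminf_{r\to0}r^{-\gamma_*}|v(t,r)|>0$ for all $t$ in a nonempty open set. If $H$ is singular, this follows from \eqref{eq:Gamma} and the continuity of $t\mapsto\Gamma e^{itH}f$. Otherwise
\[
\E_k(\rho,r)g_k(\rho)=(1+O(r))\,r^Gy(\rho),\qquad|y(\rho)|\sim|g_k(\rho)| .
\]
For $|\nu|\ge k_0$ this is \eqref{eq:frob}. For $|\nu|<k_0$ the left side is bounded near $0$ by \eqref{eq:in}; it is therefore a Frobenius solution with the larger exponent, and $Gy=\gamma_*y$. In both cases
\[
v(t,r)=r^G\check y(t)+o(r^{\gamma_*}),\qquad\check y(t)=\int_Ie^{it\rho}y(\rho)\,d\rho ,
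\]
and $\check y$ is continuous and not identically zero. If $|\nu|>k_0$ then $r^{-G}$ is bounded, and if $|\nu|=k_0$ then $r^G=1+G\log r$. So in every case the claim holds wherever $\check y(t)\ne0$. Since $\gamma_*<k_0$, \eqref{eq:finite} forces $q<q_c$.

Next, one of the continuous functions $h_k^\pm$ in \eqref{eq:rad} is not identically zero. So for large $|t|$ of the appropriate sign, $|v(t,r)|\ge c>0$ on an interval of fixed length on which $r\sim|t|$. Hence $\|r^{-k_0}v(t)\|_{L^q_r}\ge c'|t|^{-(n-1)a}$. If $p<\infty$, \eqref{eq:finite} forces $\delta>0$. If $p=\infty$, condition (ii) always holds.

\subsubsection*{The condition $\sigma\le\sigma_*$ in both theorems}

We may assume (ii), so that $s\ge0$. We use Knapp wave packets with angular momentum about $L$. Let $L$ be large, $1\le\varrho\le L$, and $0\le t\le\varrho^2$. Fix a nonzero smooth function $\varphi$ supported in the unit ball, a unit vector $\mathbf v\in\C^N$ with $\alpha_1\mathbf v=-\mathbf v$, and a large constant $C_1$. Set
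\[
h(t,x)=\varrho^{-k_0}\varphi\Big(x_1-\varrho^2-t,\ \frac{x_2-C_1L}\varrho,\ \frac{x_3}\varrho,\dots,\frac{x_n}\varrho\Big),
\]
\[
w=(i\partial_t-\D)(h\mathbf v)=-2i\,\partial_1h\,\mathbf v+i\sum_{j\ge2}\partial_jh\,\alpha_j\mathbf v .
\]
The vectors $\alpha_j\mathbf v$, $j\ge2$, are orthogonal to $\mathbf v$, so $\|w(t)\|_2\sim1$. On the support $\Sigma_t$ of $w(t)$ we have $|x|\sim R:=L+\varrho^2$. Since $(i\partial_t+\D)w=\sum_{j\ge2}\partial_j^2h\,\mathbf v$,
\begin{equation}\label{eq:quasi}
\|(i\partial_t+H)w(t)\|_2\lesssim\varrho^{-2},\qquad\|Hw(0)\|_2+\|w(0)\|_{\dot H^s}\lesssim1 .
\end{equation}

Direct differentiation gives $\|\Lambda^2w(t)\|_2\lesssim L^2$. For $C_1$ large, the term $x_2\partial_1^2h$ dominates in $\Omega_{12}\partial_1h$, so $\|\Lambda w(t)\|_2\gtrsim L$. By these two moment bounds, a fixed fraction of the $L^2$ mass of $w(t)$ has $\Lambda/L$ in a fixed compact subset of $(0,\infty)$. Thus there are $c>0$ and $\tilde\eta\in C_c^\infty((0,\infty);[0,1])$, independent of $L$, $\varrho$ and $t$, such that $\tilde Q=\tilde\eta(\Lambda/L)$ satisfies $\langle\tilde Qw(t),w(t)\rangle\ge c$.

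Let $u=e^{itH}u_0$. To test the estimate with the $\dot H^s$ norm, take $u_0=w(0)$. To test it with the norm $\||H|^s\cdot\|_2$, take $u_0=\one_{[-C_2,C_2]}(H)w(0)$ with $C_2$ a large constant. In each case the norm of the datum is $O(1)$. By \eqref{eq:quasi} and Duhamel's formula, $\|u(t)-w(t)\|_2\lesssim C_2^{-1}+t\varrho^{-2}$. Hence, for a small constant $c'>0$,
\[
\|\tilde Qu(t)\|_{L^2(\Sigma_t)}\gtrsim|\langle\tilde Qu(t),w(t)\rangle|\ge c/2,\qquad0\le t\le c'\varrho^2 .
\]

On $\Sigma_t$ the function $|x|^2$ varies by $O(L\varrho)$. So $r$ ranges over a set of $r^{n-1}dr$ measure $O(R^{n-2}L\varrho)$. For fixed $r$, the slice of $\Sigma_t$ is a graph over the variables $(x_1,x_3,\dots,x_n)$, with area element $r/x_2\sim R/L$. Its angular measure is therefore $O(\varrho^{n-2}R^{2-n}L^{-1})$. H\"older's inequality gives
\[
1\lesssim(R^{n-2}L\varrho)^a\,(\varrho^{n-2}R^{2-n}L^{-1})^b\,\|\tilde Qu(t)\|_X,\qquad0\le t\le c'\varrho^2 .
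\]
For large $L$ we have $\tilde QP_k=0$ when $k<\uk$. So by \eqref{eq:bern}, either \eqref{eq:main} or \eqref{eq:var} implies $\|\tilde Qu\|_{L^p_tX}\lesssim L^{-\sigma}$. Consequently
\[
L^\sigma\varrho^{2/p}\lesssim(R^{n-2}L\varrho)^a\,(\varrho^{n-2}R^{2-n}L^{-1})^b .
\]
Take $\varrho=1$, $\varrho=L^{1/2}$ and $\varrho=L$ in turn, and let $L\to\infty$. We find that $\sigma+(n-1)b$ is at most
\[
\delta+\tfrac1p,\qquad\delta+\kappa,\qquad2\delta,
\]
respectively. Together these say that $\sigma\le\sigma_*$. This completes the proofs of Theorems \ref{thm:main} and \ref{thm:var}. \qed

\end{document}
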